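\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\avg}[1]{\frac{1}{m(#1)}\int_{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
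\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$A_\infty$ implies uniform rectifiability under a Ricci bound]
{$A_\infty$ implies uniform rectifiability under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open set with interior corkscrews and Ahlfors regular boundary in a manifold with Ricci curvature bounded below, or in an $\RCD(K,N)$ space. We prove that if harmonic measure is weak-$A_\infty$, then the boundary satisfies a bilateral weak geometric lemma and $\Omega$ satisfies the weak local John condition. We assume neither connectivity nor a lower volume bound. In the noncollapsed case the boundary is uniformly rectifiable, and a uniform domain in a manifold is chord-arc.
\end{abstract}

\maketitle
\tableofcontents

\section{Main result}

In Euclidean space, the open sets whose harmonic measure is quantitatively absolutely continuous with respect to surface measure have a geometric description.

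\begin{knowntheorem}[\cite{HM,HLMN,AHMMT}]\label{tA}
Let $\Omega\subset\re^{n+1}$ be an open set with interior corkscrews and Ahlfors regular boundary. Its harmonic measure is weak-$A_\infty$ if and only if $\partial\Omega$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition.
\end{knowntheorem}

Weak-$A_\infty$ is equivalent there to solvability of the $L^p$ Dirichlet problem for some finite $p$ \cite{HL}. For uniform domains, the geometric conclusion says that $\Omega$ is chord-arc \cite{HMU,AHMNT}. See \cite{T} for a recent survey.

It is natural to ask which operators, besides the Laplacian, force this geometry. Hofmann, Martell and Toro \cite{HMT} treated $-\dv A\nabla$ in uniform domains when $|\nabla A|$ satisfies an $L^1$ Carleson condition. For that class, uniform rectifiability was obtained without connectivity in \cite{AGMT}. In uniform domains, the $L^2$ Carleson condition of Dahlberg, Kenig and Pipher suffices \cite{HMMTZ}. All these hypotheses restrict the oscillation of the coefficients in a given coordinate system.

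The integration by parts at the center of \cite{HMT} is a form of Bochner's formula, in which the error term needs to be bounded from one side only. This suggests a hypothesis that involves no coordinates. We show that a lower bound on the Ricci curvature suffices for the free boundary direction of Theorem \ref{tA}. We work in $\RCD(K,N)$ spaces. These include complete manifolds of dimension at most $N$ with $\mathrm{Ric}\ge K$, their measured limits (collapsed or not), Alexandrov spaces, and closed convex sets with a reflecting boundary.

\begin{hypothesis}\label{hyp1}
$(X,d,m)$ is an $\RCD(K,N)$ space of full support, with $K\le0$ and $1\le N<\infty$. The set $\Omega\subset X$ is open, $E=\partial\Omega$ has more than one point, and $\sigma$ is a Borel measure on $E$. There is $C_0\ge1$ such that:
\begin{enumerate}
\item[(a)] $\diam\Omega\le C_0\diam E$ and $|K|(\diam\Omega)^2\le C_0$. In particular $K=0$ if $\Omega$ is unbounded.
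\item[(b)] (Ahlfors regularity in codimension one.) For $y\in E$ and $0<r<\diam E$,
\[
C_0^{-1}\,\frac{m(B(y,r))}{r}\le\sigma(B(y,r))\le C_0\,\frac{m(B(y,r))}{r}.
\]
\item[(c)] (Corkscrew condition.) For the same $y$ and $r$, the set $\Omega\cap B(y,r)$ contains a ball of radius $r/C_0$.
\end{enumerate}
\end{hypothesis}

Write $\Delta(y,r)=E\cap B(y,r)$ and $\delta(z)=\dist(z,E)$. Let $\omega^x$ be the harmonic measure of $\Omega$ with pole $x$.

\begin{hypothesis}[weak-$A_\infty$]\label{hyp2}
There are $C_1,s>0$ such that for $y\in E$, $0<r<\diam E$, $x\in\Omega\setminus B(y,4r)$ and Borel $S\subset\Delta(y,r)$,
\[
\omega^x(S)\le C_1\Big(\frac{\sigma(S)}{\sigma(\Delta(y,r))}\Big)^{s}\,\omega^x(\Delta(y,2r)).
\]
\end{hypothesis}

A \emph{model space} is one of $\re^k\times\re$ or $\re^k\times[0,\infty)$, with $0\le k\le N-1$. We denote its last coordinate by $t$.

\begin{definition}\label{flat}
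Let $y\in E$ and $r>0$. The pair $(y,r)$ is \emph{$\eps$-flat} if there is an $\eps r$-isometry $\iota$ from $B(y,r/\eps)$ to the ball $B(0,r/\eps)$ of a model space, with $\iota(y)=0$ and
\[
\big|\delta(z)-|t(\iota(z))|\big|\le\eps r\qquad\text{for all }z\in B(y,r/\eps).
\]
A dyadic cube $Q\subset E$ is $\eps$-flat if $(x_Q,\ell(Q))$ is (see Section \ref{ss:grid}).
\end{definition}

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $C_\eps$ such that, for every dyadic cube $Q_0$,
\[
\sum_{Q\subset Q_0,\ Q\text{ not $\eps$-flat}}\sigma(Q)\le C_\eps\,\sigma(Q_0).
\]
\item[(ii)] $\Omega$ satisfies the weak local John condition (Definition \ref{wlj}).
\end{enumerate}
The constants depend only on $N,C_0,C_1,s$ and, in \textup{(i)}, on $\eps$.
\end{theorem}

In $\re^{n+1}$, statement (i) is the bilateral weak geometric lemma, which characterizes uniform rectifiability \cite{DS}. Theorem \ref{main} thus contains the necessity part of Theorem \ref{tA}. A lower volume bound gives back the familiar conclusions in general.

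\begin{corollary}\label{cor}
Assume in addition that $N\ge2$ is an integer, that $m=H^N$, and that $m(B(y,r))\ge\upsilon r^N$ for $y\in E$ and $r<\diam E$.
\begin{enumerate}
\item[(i)] $E$ is a uniformly $(N-1)$-rectifiable metric space: it has big pieces of Lipschitz images of subsets of $\re^{N-1}$.
\item[(ii)] If $X$ is a complete Riemannian manifold without boundary and $\Omega$ satisfies the Harnack Chain condition, then $X\setminus\overline\Omega$ satisfies the Corkscrew condition. Hence $\Omega$ is a chord-arc domain.
\end{enumerate}
The constants depend only on those above, on $\upsilon$ and, in \textup{(ii)}, on the Harnack Chain constants.
\end{corollary}

\begin{remark}
Without the volume bound, both the half-space model and the dependence of $k$ on the cube are needed. Let $\Sigma$ be a convex surface made of a flat cylinder of circumference $1$ and length $L\gg1$, with two caps of diameter about $1$. Let $X=\Sigma\times(\re/L\mathbb Z)$, and let $\Omega$ be the part of $X$ over the cylinder. The hypotheses hold uniformly in $L$, and $\Omega$ is a uniform domain. Below scale $1$ the model is $\re^2\times\re$. Between scales $1$ and $L$ it is $\re\times[0,\infty)$, and there are no exterior corkscrews.
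\end{remark}

\begin{remark}
We do not prove the converse of Theorem \ref{main}. Also, Hypothesis \ref{hyp1} does not contain the classes of \cite{HMT,HMMTZ}, which allow nonsymmetric matrices and curvature that blows up at the boundary.
\end{remark}

We keep two ideas from \cite{HMT}: the reduction to ample subsets of a cube, and a Carleson estimate for second derivatives of the Green function. The second goes back to Lewis and Vogel \cite{LV}. The Euclidean proofs go on to use hyperplanes, a weak half-space approximation criterion \cite{HLMN}, and the Alt--Caffarelli--Friedman formula \cite{AHMMT}. We replace these by three arguments.
\begin{itemize}
\item A packing estimate for the scales at which $X$ gains a Euclidean factor lets us classify the blow-ups, even when $X$ collapses. It uses the propagation of splitting maps of Cheeger, Colding and Naber, in the codimension one form of \cite{BPS}.
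\item The one unwanted blow-up is a pair of parallel hyperplanes. It makes a certain finite signed measure cancel under the heat flow, and this can happen only at a Carleson set of scales.
\item We build carrot paths from Brownian trajectories, which rarely travel far after visiting a non-flat cube.
\end{itemize}

Section \ref{s:prelim} collects the background. Section \ref{s:aux} contains the lemmas that do not involve harmonic measure. In Section \ref{s:proof} we reduce Theorem \ref{main}(i) to Proposition \ref{key}, prove that proposition, and then obtain Theorem \ref{main}(ii) and Corollary \ref{cor}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}
The \emph{allowable parameters} are $N,C_0,C_1,s$. The constants $c,C$ and those implicit in $\lesssim$ and $\approx$ depend only on them; subscripts indicate further dependence. For closed $F$ we write $d_F=\dist(\cdot,F)$. An \emph{$a$-isometry} is a map that distorts distances by at most $a$ and has $a$-dense image. To \emph{rescale at $(y,r)$} is to replace $X$ by $(X,d/r,m/m(B(y,r)),y)$.

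\subsection{Some definitions}

\begin{definition}\label{wlj}
A rectifiable curve from $y\in E$ to $x\in\Omega$ is a \emph{$\lambda$-carrot} if each of its points $z\ne y$ lies in $\Omega$ and the arc from $y$ to $z$ has length at most $\delta(z)/\lambda$. The set $\Omega$ satisfies the \emph{weak local John condition} if there are $\lambda,\theta>0$ with the following property. For every $x\in\Omega$, the points of $\Delta_x=E\cap B(x,2\delta(x))$ that are joined to $x$ by a $\lambda$-carrot have measure at least $\theta\sigma(\Delta_x)$.
\end{definition}

The \emph{Harnack Chain condition} says that any $z,z'\in\Omega$ with $\delta(z),\delta(z')\ge r$ and $d(z,z')\le Ar$ are joined by a chain of at most $C(A)$ overlapping balls in $\Omega$, each of radius comparable to its distance to $E$.

\begin{definition}
The pair $(y,r)$ is \emph{$(k,\beta)$-split} if $|K|r^2\le\beta$ and there is a $\beta r$-isometry from $B(y,r/\beta)$ to a ball of the same radius in $\re^k\times Y$, for some geodesic space $Y$, taking center to center. It is \emph{$(k,\beta)$-Euclidean} if $Y$ can be taken to be a point. We apply these terms to cubes as in Definition \ref{flat}.
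\end{definition}

\subsection{Dyadic grids}\label{ss:grid}
Since $\sigma$ is doubling, $E$ has a system $\dd$ of nested partitions into dyadic cubes \cite{HKa}. A cube of generation $i$ has length $\ell(Q)=\varrho^i<\diam E$, for a fixed $\varrho\in(0,1)$, and a center $x_Q$ with
\[
\Delta(x_Q,c\,\ell(Q))\subset Q\subset\Delta(x_Q,C\ell(Q)).
\]
Cubes of different generations count as different, and $Q\subset Q_0$ means that $Q$ is a descendant of $Q_0$ or equal to it. We put $AB_Q=B(x_Q,A\ell(Q))$. A family $\B\subset\dd$ is \emph{Carleson} if $\sum_{Q\in\B,\,Q\subset Q_0}\sigma(Q)\le C\sigma(Q_0)$ for all $Q_0$.

\subsection{Calculus on $\RCD$ spaces}
We use the following facts at scales $r$ with $|K|r^2\lesssim1$.

\smallskip\noindent\textbf{(R1)} The space is proper, geodesic and doubling, and supports a Poincar\'e inequality. The heat semigroup $P_t$ preserves mass and has two-sided Gaussian bounds \cite{JLZ}. Harnack's inequality and the sub-mean value inequality hold. If $h$ is harmonic in $2B$, with $B$ of radius $r$, then $|h|+r|\nabla h|\lesssim\avg{2B}|h|\,dm$ on $B$ \cite{J}. There are cut-off functions $\chi$, equal to $1$ on $B$ and supported in $2B$, with $r|\nabla\chi|+r^2|\Delta\chi|\lesssim1$ \cite{MN}.

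\smallskip\noindent\textbf{(R2)} (Bochner's inequality \cite{Sa,G2}.) Let $a$ be Lipschitz on an open set, with $\Delta a=f\in L^\infty_{\rm loc}$. Then $|\nabla a|^2\in W^{1,2}_{\rm loc}$, and the distribution
\[
\mathfrak b_a=\tfrac12\Delta|\nabla a|^2-\dv(f\nabla a)+(f^2-K|\nabla a|^2)\,m
\]
is a Radon measure with $\mathfrak b_a\ge|\Hess a|^2m$. For two such functions,
\[
|\nabla\langle\nabla a,\nabla a'\rangle|\le|\Hess a||\nabla a'|+|\Hess a'||\nabla a|.
\]

\smallskip\noindent\textbf{(R3)} (Compactness \cite{GMS,AH1,AH2}.) Rescalings of $\RCD(K_j,N)$ spaces at $(y_j,r_j)$, with $K_jr_j^2\to0$, subconverge to an $\RCD(0,N)$ space in the pointed measured Gromov--Hausdorff sense. Suppose uniformly Lipschitz functions converge locally uniformly and have uniformly bounded Laplacians on a ball. Then on smaller balls they converge strongly in $W^{1,2}$, their Laplacians converge weakly, and inner products of their gradients converge strongly in $L^2$. A compactly supported Lipschitz function on the limit is a uniform and strong $W^{1,2}$ limit of uniformly Lipschitz functions with bounded supports. A harmonic function on a ball of the limit is, on smaller balls, a limit of harmonic functions.

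\smallskip\noindent\textbf{(R4)} (Splitting \cite{G1,ABS}.) An $\RCD(0,N)$ space that contains a line splits off $\re$. If it carries $k$ harmonic functions with orthonormal gradients, it is isomorphic to $\re^k\times Y$ with these functions as coordinates. Here $Y$ is a point or an $\RCD(0,N-k)$ space.

We also need the local version \cite[Theorem 3.4]{BNS}. If $\tau$ is harmonic with $|\nabla\tau|=1$ on a ball $B(y,r)$ of an $\RCD(0,N)$ space, then $B(y,c_Nr)$ embeds isometrically in a product $\re\times Y'$, with $\tau$ as first coordinate. Moreover, each point of that ball is the midpoint of a \emph{vertical segment} of length $2c_Nr$, that is, a unit speed curve along which $\tau$ increases at unit rate. For almost every point this is a trajectory of the flow of $\nabla\tau$ \cite{AT}; for the others, take a limit.

\subsection{PDE estimates}
Let $z_t$ be Brownian motion on $X$, stopped when it leaves $\Omega$, and let $\mathbb P_x$ be its law when $z_0=x$. Then $\omega^x$ is the law of its endpoint. Let $G$ be the Green function of $\Omega$, extended by zero. By Hypothesis \ref{hyp1}(b) and the Poincar\'e inequality, $E$ satisfies the capacity density condition (see \cite[Section 5]{HK}). Hence \cite{BMS} there is $\alpha_0>0$ such that
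\begin{equation}\label{holder}
\mathbb P_z\big(\text{the path leaves }B(y,r)\big)\lesssim\big(d(z,y)/r\big)^{\alpha_0},\qquad y\in E,\ z\in\Omega,\ r>0.
\end{equation}
For $r\gtrsim\diam E$ this uses Hypothesis \ref{hyp1}(a). Away from $x$, the function $G(x,\cdot)$ is continuous, lies in $W^{1,2}_{\rm loc}$, and has Laplacian $\omega^x$. By \eqref{holder} and the strong Markov property,
\begin{equation}\label{visit}
\mathbb P_x\big(\text{the path visits }B(y,r)\big)\le2\,\omega^x(B(y,Cr)).
\end{equation}
If $r\le c\diam E$, then \eqref{holder} also shows that a path started in $B(y,r)$ spends expected time $O(r^2)$ there. Together with \eqref{visit} and the sub-mean value inequality, this gives
\begin{equation}\label{cfms}
\sup_{B(y,r)}G(x,\cdot)\lesssim\frac{r^2\,\omega^x(B(y,Cr))}{m(B(y,r))},\qquad x\notin B(y,4r).
\end{equation}

\section{Auxiliary results}\label{s:aux}

The first lemma is a variant of the John--Nirenberg type lemma in \cite[Section 3]{HMT}.

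\begin{lemma}\label{ample}
Let $\B\subset\dd$. Suppose that every $Q_0\in\B$ contains a Borel set $F$ with $\sigma(F)\ge\theta\sigma(Q_0)$ and
\[
\sum_{Q\in\B,\ Q\subset Q_0,\ Q\cap F\ne\emptyset}\sigma(Q)\le M\sigma(Q_0).
\]
Then $\B$ is Carleson with constant $M/\theta$.
\end{lemma}

\begin{proof}
We may assume that $\B$ is finite. Let $L$ be its best Carleson constant. Passing to maximal cubes, we see that $L$ is attained at some $Q_0\in\B$. The maximal subcubes of $Q_0$ that miss $F$ have total measure at most $(1-\theta)\sigma(Q_0)$. Hence $L\le M+(1-\theta)L$.
\end{proof}

For $\Phi=(\varphi_1,\dots,\varphi_k)$, let $g_\Phi$ be the matrix $(\langle\nabla\varphi_i,\nabla\varphi_l\rangle)$. The next lemma is essentially in \cite[Section 3]{BPS}.

\begin{lemma}\label{propagate}
For every $\eps>0$ there is $\beta>0$ with the following property. Suppose that $y\in E$, $r<\diam E$, and $(y,r)$ is $(k,\beta)$-split. Then there are a harmonic map $\Phi:B(y,2r)\to\re^k$ with $|\nabla\Phi|\le C_N$ and a set $S\subset\Delta(y,r)$ with $\sigma(S)\le\eps\sigma(\Delta(y,r))$, such that for $y'\in\Delta(y,r)\setminus S$ and $\rho\le r$,
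\[
\avg{B(y',\rho)}|g_\Phi-I|\,dm\le\eps\qquad\text{and}\qquad(y',\rho)\text{ is $(k,\eps)$-split}.
\]
\end{lemma}

\begin{proof}
Rescale at $(y,r)$, and fix $A$ large and $\eta$ small. If $\beta$ is small, (R3) and (R4) give a harmonic $\Phi$ on $B(y,8A)$ with $|\nabla\Phi|\le C_N$ and with $\int|g_\Phi-I|\,dm$ as small as we wish. Testing (R2) with a cut-off, we may arrange that
\[
\int_{B(y,4A)}\big(|g_\Phi-I|+|\Hess\Phi|^2\big)\,dm\le\eta^4.
\]
Let $S$ be the set of $y'\in\Delta(y,1)$ such that
\[
\int_{B(y',\rho)}|\Hess\Phi|^2dm>\eta^2\,m(B(y',\rho))/\rho\qquad\text{for some }\rho\le A.
\]
Vitali's lemma and the upper bound in Hypothesis \ref{hyp1}(b) give $\sigma(S)\lesssim_A\eta^2\sigma(\Delta(y,1))$. For $y'\notin S$, the Poincar\'e inequality bounds the mean oscillation of $g_\Phi$ on $B(y',\rho)$ by $C\eta\rho^{1/2}$. Summing over dyadic radii, we find that the mean of $|g_\Phi-I|$ on $B(y',\rho)$ is at most $C_A\eta$ for all $\rho\le A$. By (R3) and (R4), this makes $(y',\rho)$ $(k,\eps)$-split for $\rho\le1$, provided that $A$ is large and then $\eta$ and $\beta$ are small.
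\end{proof}

For $i\ge1$, choose $\eps_i\le1/2$ so small that $(y,\rho)$ is $(k,1/i)$-split whenever $(y',\rho)$ is $(k,\eps_i)$-split and $d(y,y')\le(i+1)\rho$. Let $\beta_i$ be the number that Lemma \ref{propagate} gives for $\eps_i$. For $j\ge i$, let $\A_{i,j}$ be the family of cubes $Q$ such that, for some $k$,
\begin{itemize}
\item $Q$ is not $(k,1/i)$-split, but
\item some pair $(y,r)$ with $y\in E\cap iB_Q$ and $\ell(Q)/j\le r\le\ell(Q)$ is $(k,\beta_i)$-split.
\end{itemize}

\begin{lemma}\label{jump}
The family $\A_{i,j}$ is Carleson, with a constant depending on $i$, $j$ and the allowable parameters.
\end{lemma}

\begin{proof}
We may fix $k\le N$. To each such cube $Q$ attach the set $H_Q=\Delta(y,r)\setminus S$ from Lemma \ref{propagate}. It lies in $(i+1)B_Q$, and $\sigma(H_Q)\gtrsim_{i,j}\sigma(Q)$. Suppose that $y'\in H_Q\cap H_{Q'}$ and $\ell(Q')\le\ell(Q)/j$. Then $(y',\ell(Q'))$ is $(k,\eps_i)$-split, so $Q'$ is $(k,1/i)$-split, which is false. Thus the cubes whose sets contain a given point have lengths within a factor $j$ of each other. So the sets $H_Q$ have bounded overlap, and the lemma follows.
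\end{proof}

The next lemma says that a finite measure can cancel at only a few scales.

\begin{lemma}\label{cancel}
For every finite signed measure $\Lambda$ on $X$ and every $j\ge1$,
\[
\sum_{Q\in\dd}\ \min_{\pm}\int_{jB_Q}\big(P_{\ell(Q)^2/j^2}\Lambda\big)^{\pm}\,dm\le C_j\,|\Lambda|(X).
\]
\end{lemma}

\begin{proof}
Fix a generation, of length $\ell$. Put $T=\ell^2$, $t=T/j^2$ and $g=P_t\Lambda$. Then
\[
P_T|g|-|P_Tg|=2\min(P_Tg^+,P_Tg^-).
\]
The left side has integral $\|P_t\Lambda\|_1-\|P_{t+T}\Lambda\|_1$. By the Gaussian lower bound, the integral of the right side over $B_Q$ is at least $c_j\min_\pm\int_{jB_Q}g^\pm\,dm$. The balls $B_Q$ of one generation have bounded overlap. Finally, $t\mapsto\|P_t\Lambda\|_1$ is nonincreasing and bounded by $|\Lambda|(X)$, and the intervals $[t,t+T]$ of the different generations have overlap at most $C_j$. Summing over generations proves the lemma.
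\end{proof}

We now classify the blow-ups that will arise.

\begin{lemma}\label{classify}
Let $X'$ be an $\RCD(0,N)$ space and let $Z\subset X'$ be closed and nonempty. Let $V\ge0$ be Lipschitz, zero on $Z$ and harmonic off $Z$, with $Z\subset\overline{\{V>0\}}$. Assume that $|\nabla V|$ is locally constant on $\{V>0\}$. Assume also that no tangent cone at a point of $Z$ has a Euclidean factor of larger dimension than $X'$ has. Then one of the following holds.
\begin{enumerate}
\item $X'=\re^k\times[0,\infty)$ and $Z=\re^k\times\{0\}$.
\item $X'=\re^k$, with a multiple of Lebesgue measure. The set $\{V>0\}$ consists of one or two disjoint open half-spaces, $V$ is affine on each, and $Z$ is the union of their boundaries.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X'=\re^k\times Y$ with $k$ maximal. By (R4) and the last assumption,
\begin{equation}\label{noline}
\text{if $(z,y)\in Z$, then no tangent cone of $Y$ at $y$ contains a line.}
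\end{equation}
Let $D$ be a component of $\{V>0\}$. Harnack's inequality gives $\partial D\subset Z$. On $D$ we have $|\nabla V|=\theta$ for a constant $\theta>0$, so $\Hess V=0$ by (R2). The coordinates of $\re^k$ also have zero Hessian. Hence the $\re^k$ component of $\nabla V$ is a constant vector $\alpha$ on $D$.

\smallskip\noindent\emph{Case 1: $\alpha\neq0$.} Each nonempty slice $D\cap(\re^k\times\{y\})$ is a half-space, on which $V(z,y)=\alpha\cdot z+b(y)$. The set of such $y$ is open. It is also closed, because $V1_D$ is Lipschitz. So it is all of $Y$. By translation invariance, $\alpha\cdot z+b(y)$ is harmonic on $X'$, with gradient of length $\theta$. Thus $b$ is harmonic and $|\nabla b|$ is constant. By (R4) and the maximality of $k$, the function $b$ is constant. So $\partial D$ is the product of a hyperplane and $Y$. By \eqref{noline}, no point of $Y$ is interior to a geodesic. Hence $Y$ is a point and $D$ is a half-space.

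\smallskip\noindent\emph{Case 2: $\alpha=0$.} Now $D=\re^k\times D'$, and $\tau=V/\theta$ is a harmonic function on $D'\subset Y$ with $|\nabla\tau|=1$. Since $\tau1_{D'}$ is $1$-Lipschitz, $B(y,\tau(y))\subset D'$ for $y\in D'$. By the local splitting theorem, vertical segments are locally unique. They fit together into maps $\Theta_h$ with
\[
\tau(\Theta_hy)=\tau(y)+h,\qquad d(y,\Theta_hy)=|h|,\qquad h>-\tau(y).
\]
There is $c>0$ such that two points on a level $\{\tau=t\}$ at distance at most $ct$ keep their distance under $\Theta_h$ for $|h|\le ct$. By iteration, they keep it for all $h\ge0$.

Suppose there are two distinct such points on a level $t_0$. A unit speed geodesic $\gamma$ between them lies in that level, by the product structure. The curves $\gamma_t=\Theta_{t-t_0}\circ\gamma$ have unit speed. As $t\to0$ they converge uniformly to a $1$-Lipschitz curve $\gamma_0$ in $\partial D'$.

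The curve $\gamma_0$ is not constant. If it were, $\gamma_t$ would lie in a closed ball of radius $t$. Points of $\gamma_t$ whose parameters differ by at least $2ct$ are more than $ct$ apart, since otherwise $\Theta_{t_0-t}$ would preserve their distance. The ball would thus contain a $ct$-separated set whose cardinality tends to infinity as $t\to0$. This contradicts doubling.

So $\gamma_0$ has a point of metric differentiability with nonzero speed \cite{Ki}. A tangent cone of $Y$ at that point contains a line, contrary to \eqref{noline}.

It follows that each vertical line is open in $D'$. Hence $D'$ is a single vertical line, and $\overline{D'}$ is a ray with an endpoint $y_0$. If $Y$ contained any other point, a geodesic from it to $D'$ would pass through $y_0$, contrary to \eqref{noline}. So $Y=[0,\infty)$, and we are in alternative (1).

\smallskip
If Case 2 never occurs, all the components are half-spaces of $\re^k$, so there are at most two of them. Since $Z\subset\overline{\{V>0\}}$, we are in alternative (2).
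\end{proof}

\section{Proof of the main result}\label{s:proof}

Fix a large allowable constant $A_0$. Given a pole $x\in\Omega$, choose $\xi\in E$ with $d(x,\xi)=\delta(x)$, and set
\[
r_0=\delta(x)/A_0,\qquad\Delta_0=\Delta(\xi,r_0),\qquad\mu=\sigma(\Delta_0)\,\omega^x,\qquad u=\sigma(\Delta_0)\,G(x,\cdot).
\]

\begin{lemma}\label{setF}
There are allowable constants $\eta_0,M$ with the following property. If $S$ is a Borel set with $\sigma(S)\le\eta_0\sigma(\Delta_0)$, there is a compact set $F\subset\Delta_0\setminus S$ with $\omega^x(F)\gtrsim1$, $\sigma(F)\gtrsim\sigma(\Delta_0)$ and
\begin{equation}\label{density}
M^{-1}\le\frac{\mu(B(y,r))}{\sigma(B(y,r))}\le M,\qquad y\in F,\ 0<r\le r_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{holder}, and Harnack's inequality along a geodesic from $x$ to $\xi$, we have $\omega^x(\Delta_0)\ge c$. We apply Vitali's lemma twice. The points of $\Delta_0$ where the lower bound in \eqref{density} fails have $\omega^x$-measure $O(1/M)$. Those where the upper bound fails have $\sigma$-measure $O(\sigma(\Delta_0)/M)$. By Hypothesis \ref{hyp2}, the latter set and $S\cap\Delta_0$ have small $\omega^x$-measure if $M$ is large and $\eta_0$ is small. What remains contains a compact set $F$ with $\omega^x(F)\ge c/2$. Hypothesis \ref{hyp2} then gives $\sigma(F)\gtrsim\sigma(\Delta_0)$.
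\end{proof}

Since $\mu(E)\le\sigma(\Delta_0)$, the upper bound in \eqref{density} holds for all $r$, with a larger constant. By \eqref{cfms}, and by testing $\Delta u=\mu$ with a cut-off, we obtain
\begin{equation}\label{linear}
u\lesssim d_F\ \text{ on }B(\xi,100r_0),\qquad\sup_{B(y,r)}u\gtrsim r\quad\text{for }y\in F,\ r\le r_0.
\end{equation}

A \emph{configuration} consists of $X,\Omega,x,F$ as above, together with a possibly empty list of at most $N$ harmonic functions $\varphi_i$ on $B(\xi,4r_0)$ with $|\nabla\varphi_i|\le C_N$. Let $\dd_F$ be the family of cubes that meet $F$ and have $\ell(Q)\le r_0$.

\begin{proposition}\label{key}
To every configuration and every $j\ge1$ one can assign a family $\C_j\subset\dd_F$ with
\begin{equation}\label{packC}
\sum_{Q\in\C_j}\sigma(Q)\le C_j\,\sigma(\Delta_0),
\end{equation}
such that the following holds. Take a sequence of configurations with the same allowable parameters, and in the $j$th one a cube $Q_j\in\dd_F\setminus\C_j$. Rescale at $(x_{Q_j},\ell(Q_j))$. Then, along a subsequence, $(X,E)$ converges to one of these pairs:
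\begin{enumerate}
\item[(a)] a model space together with its subset $\{t=0\}$;
\item[(b)] $\re^k$ together with two distinct parallel hyperplanes.
\end{enumerate}
In case \textup{(b)}, the functions $(\varphi_i-\varphi_i(x_{Q_j}))/\ell(Q_j)$ converge to linear functions whose gradients are parallel to the hyperplanes.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(i), assuming Proposition \ref{key}]
Given a cube $Q_0$, the Corkscrew condition provides a pole $x$ with $r_0\approx\ell(Q_0)$, $\Delta_0\subset Q_0$ and $B(\xi,4r_0)\subset B_{Q_0}$. The subcubes of $Q_0$ of length greater than $r_0$ have total measure $O(\sigma(Q_0))$. So, by Lemma \ref{ample} and \eqref{packC}, a family $\B$ is Carleson if for each $Q_0\in\B$ we can choose the configuration so that $\B\cap\dd_F\subset\C_j$, with $j$ independent of $Q_0$.

Fix $\eps>0$, and a small $\beta>0$ to be chosen. Let $\B_0$ be the family of cubes that are neither $\eps$-flat nor $(k,\beta)$-Euclidean for any $k\ge1$. Use the empty list of functions and $S=\emptyset$. There is $j$, depending only on $\eps$, $\beta$ and the allowable parameters, with $\B_0\cap\dd_F\subset\C_j$. Otherwise we could apply Proposition \ref{key} to a sequence of cubes from the families $\B_0$. In case (a) these cubes would eventually be $\eps$-flat, and in case (b) they would eventually be $(k,\beta)$-Euclidean. So $\B_0$ is Carleson.

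For $1\le k\le N$, let $\B_k$ be the family of cubes that are $(k,\beta)$-Euclidean but not $\eps$-flat. Let $Q_0\in\B_k$. If $\beta$ is small enough, Lemma \ref{propagate} at $(x_{Q_0},\ell(Q_0))$ gives $\Phi=(\varphi_1,\dots,\varphi_k)$ and a set $S$ with $\sigma(S)\le\eta_0\sigma(\Delta_0)$. Choose $F$ disjoint from $S$. We may then assume that
\begin{equation}\label{gram}
\avg{B(y,\rho)}|g_\Phi-I|\,dm\le\tfrac12,\qquad y\in F,\ \rho\le r_0.
\end{equation}
We claim again that $\B_k\cap\dd_F\subset\C_j$ for some uniform $j$. If not, apply Proposition \ref{key} to a sequence of counterexamples. Case (a) is impossible, because the cubes are not $\eps$-flat. In case (b) the limit space has dimension exactly $k$, since $\beta$ is small. By \eqref{gram}, the gradients of the $k$ limit functions are linearly independent. They cannot all be parallel to a hyperplane, a contradiction.

So each $\B_k$ is Carleson. Every cube that is not $\eps$-flat belongs to $\bigcup_{0\le k\le N}\B_k$.
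\end{proof}

\subsection{A Lipschitz substitute for the Green function}

The function $u$ need not be Lipschitz near $E\setminus F$. We remove this defect by a Calder\'on--Zygmund decomposition. Note first that Hypothesis \ref{hyp1}(b) gives
\begin{equation}\label{tube}
m\big(\{d_F<t\}\cap B(y,r)\big)\lesssim\frac tr\,m(B(y,r)),\qquad y\in F,\ t\le r\le10r_0.
\end{equation}
In particular $m(F)=0$.

\begin{lemma}\label{regular}
There is a function $v$ on $X$, supported in $B(\xi,3r_0)$, with $|\nabla v|\lesssim1$ and $0\le v\lesssim d_F$, such that $v\ge u$ on $B(\xi,2r_0)$. In $X\setminus F$ it satisfies $\Delta v=f$, where
\[
|f|\lesssim\frac1{d_F},\qquad\int_{B(y,r)}|f|\,dm\lesssim\sigma(B(y,r))\quad\text{for }y\in F,\ r>0.
\]
\end{lemma}

\begin{proof}
Cover $B(\xi,4r_0)\setminus F$ by Whitney balls $B_l=B(y_l,r_l)$, where $r_l=d_F(y_l)/100$ and the balls $50B_l$ have bounded overlap. By (R1) there is a partition of unity $\chi_l$, supported in $2B_l$, with $r_l|\nabla\chi_l|+r_l^2|\Delta\chi_l|\lesssim1$.

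Let $u_l$ be the harmonic function in $20B_l$ with the same boundary values as $u$. Since $u$ is subharmonic, \eqref{linear} gives $u\le u_l\lesssim r_l$. It also gives
\[
e_l:=\mu(20B_l)/m(B_l)\lesssim1/r_l.
\]
Let $T_l\in W^{1,2}_0(20B_l)$ solve $-\Delta T_l=1$. Then $T_l\lesssim r_l^2$, and so
\[
\int_{20B_l}(u_l-u)\,dm=\int T_l\,d\mu\lesssim r_l^2e_l\,m(B_l).
\]
If $2B_i$ meets $2B_l$, then $u_i-u_l$ is harmonic in $10B_l$. By the last estimate and (R1),
\[
|u_i-u_l|+r_l|\nabla(u_i-u_l)|\lesssim r_l^2(e_i+e_l)\qquad\text{on }2B_l.
\]

Put $v_0=\sum_i\chi_iu_i$, and $v_0=0$ on $F$. On $2B_l$ we have $v_0=u_l+\sum_i\chi_i(u_i-u_l)$. Hence $|\nabla v_0|\lesssim1$ and $|\Delta v_0|\lesssim\sum_ie_i$ there, the sum being over the neighbors of $B_l$. By bounded overlap,
\[
\int_{B(y,r)\cap B(\xi,3r_0)}|\Delta v_0|\,dm\lesssim\mu(B(y,Cr))\lesssim\sigma(B(y,r)).
\]
Finally, let $v=\zeta v_0$, where $\zeta$ is a cut-off as in (R1), equal to $1$ on $B(\xi,2r_0)$ and supported in $B(\xi,3r_0)$. The extra terms in $\Delta v$ are $O(1/r_0)$ and are supported where $d_F\approx r_0$.
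\end{proof}

Let $a$ be one of the functions $v$ or $v\pm\varphi_i$, so that $\Delta a=f$ in $B(\xi,4r_0)\setminus F$. Define a compactly supported vector field by
\[
W_a=|\nabla a|^2\,\nabla v-v\,\nabla|\nabla a|^2+2vf\,\nabla a.
\]

\begin{lemma}\label{bochner}
The distribution $\dv W_a$ is a finite measure on $X$. For $y\in F$ and $r\le10r_0$,
\begin{equation}\label{Wbounds}
\int_{B(y,r)}|W_a|\,dm\lesssim m(B(y,r)),\qquad|\dv W_a|(B(y,r))\lesssim\sigma(B(y,r)).
\end{equation}
Moreover, $\int_{X\setminus F}v\,|\Hess a|^2\,dm\lesssim\sigma(\Delta_0)$.
\end{lemma}

\begin{proof}
Testing (R2) with a cut-off gives $\int_{B_l}|\Hess a|^2dm\lesssim r_l^{-2}m(B_l)$ on each Whitney ball that meets the support of $v$. Since $v\lesssim r_l$ there, the first bound in \eqref{Wbounds} follows by summation.

In $X\setminus F$, the product rule and (R2) show that $\dv W_a$ is the Radon measure
\begin{equation}\label{nu}
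\nu=\big(|\nabla a|^2f+2f\langle\nabla v,\nabla a\rangle+2vf^2-2Kv|\nabla a|^2\big)\,m-2v\,\mathfrak b_a.
\end{equation}
The function in parentheses is $O(|f|+|K|v)$, because $vf$ is bounded. Its integral over $B(y,r)$, in absolute value, is therefore $O(\sigma(B(y,r)))$. Since $\mathfrak b_a\ge0$, we get $\nu^+(B(y,r))\lesssim\sigma(B(y,r))$.

Let $\kappa_t=\min(1,(d_F/t-1)^+)$. For Lipschitz $\eta$,
\begin{equation}\label{parts}
\int\kappa_t\eta\,d\nu=-\int\kappa_t\langle W_a,\nabla\eta\rangle\,dm-\int\eta\langle W_a,\nabla\kappa_t\rangle\,dm.
\end{equation}
Cover $\{d_F<2t\}$ by balls of radius $3t$ centered on a $t$-net of $F$. The first bound in \eqref{Wbounds} and Hypothesis \ref{hyp1}(b) give
\[
\limsup_{t\to0}\Big|\int\eta\langle W_a,\nabla\kappa_t\rangle\,dm\Big|\lesssim\int_F|\eta|\,d\sigma.
\]
Taking $\eta$ to be a cut-off for $B(y,r)$ in \eqref{parts}, we obtain $\nu^-(B(y,r))\lesssim\sigma(B(y,r))$. We may then let $t\to0$ for a general $\eta$. This shows that $\dv W_a-\nu$ is a measure bounded by $C\sigma|_F$, and proves \eqref{Wbounds}. The last assertion follows from \eqref{nu}, since $\mathfrak b_a\ge|\Hess a|^2m$.
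\end{proof}

\subsection{Proof of Proposition \ref{key}}

Set $W_i=W_{v+\varphi_i}-W_{v-\varphi_i}$ and $\Lambda_i=\dv W_i$. Let $\C_j$ consist of the cubes $Q\in\dd_F$, of length $\ell=\ell(Q)$, that have at least one of the following properties.
\begin{enumerate}
\item[(C1)] $\ell>r_0/j$.
\item[(C2)] Some point $e\in E\cap jB_Q$ has $d_F(e)>\ell/j$.
\item[(C3)] For one of the functions $a$,
\[
\int_{jB_Q\cap\{d_F>\ell/j\}}\big(|f|+v|\Hess a|^2\big)\,dm>\sigma(Q)/j.
\]
\item[(C4)] $Q\in\A_{i,j}$ for some $i\le j$.
\item[(C5)] For some $i$, we have $\min_\pm\int_{jB_Q}(P_{\ell^2/j^2}\Lambda_i)^\pm\,dm>\sigma(Q)/j$.
\end{enumerate}
We check \eqref{packC}. It is clear for (C1). For (C2), the surface balls $\Delta(e,\ell/2j)$ have measure $\approx_j\sigma(Q)$, and $d_F\approx_j\ell$ on them, so they have bounded overlap. The regions in (C3) have bounded overlap for the same reason, and Lemmas \ref{regular} and \ref{bochner} apply. For (C4) use Lemma \ref{jump}. For (C5) use Lemmas \ref{cancel} and \ref{bochner}.

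Now let $Q_j\notin\C_j$, and rescale at $(x_{Q_j},\ell_j)$, where $\ell_j=\ell(Q_j)$. Write $v_j=v/\ell_j$. Since (C1) fails, the curvature bounds tend to $0$. Along a subsequence, the spaces converge to an $\RCD(0,N)$ space $X'$, the sets $F$ converge to a closed set $Z$, and $v_j$ converges locally uniformly to a Lipschitz function $V\ge0$. Since (C2) fails, the sets $E$ also converge to $Z$.

We verify the assumptions of Lemma \ref{classify}. By Lemma \ref{regular} and \eqref{linear}, $V=0$ on $Z$ and $Z\subset\overline{\{V>0\}}$.

Near a compact subset of $X'\setminus Z$, the Laplacians of $v_j$ are bounded. They tend to $0$ in $L^1$, because (C3) fails. So $V$ is harmonic off $Z$, and the convergence is strong in $W^{1,2}$ there. Near a compact subset of $\{V>0\}$, the failure of (C3) also gives $\int|\Hess v_j|^2\to0$. By the Poincar\'e inequality, $|\nabla V|$ is locally constant on $\{V>0\}$.

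Suppose that a tangent cone at $z\in Z$ splits off $\re^k$. Fix $i$ larger than the distance from $z$ to the base point. There is $\rho<1$ such that, for all large $j$, a point $y_j\in E$ close to $z$ has $(y_j,\rho\ell_j)$ $(k,\beta_i)$-split. Since $Q_j\notin\A_{i,j}$, the cube $Q_j$ is $(k,1/i)$-split for large $j$. As $i$ is arbitrary, $X'$ splits off $\re^k$.

Thus Lemma \ref{classify} applies, and we are in case (a) or (b).

Assume (b). There is a unit vector $e$ such that $\{V>0\}$ consists of two half-spaces $D_\pm$ with disjoint closures, on which $\nabla V=\pm\theta_\pm e$ with $\theta_\pm>0$. Each rescaled $\varphi_i$ subconverges to a Lipschitz harmonic function on $\re^k$. The limit is linear; call its gradient $p_i$.

We compute the limit of the rescaled fields $W_i$. By \eqref{Wbounds} and \eqref{tube}, their integral over the part of a fixed ball where $d_F<t\ell_j$ is $O(t)$, uniformly in $j$. Away from $Z$, the terms $v\nabla|\nabla a|^2$ and $vf\nabla a$ tend to $0$ in $L^1$, by the Cauchy--Schwarz inequality and the failure of (C3). What remains is $4\langle\nabla v,\nabla\varphi_i\rangle\nabla v$, which converges by (R3). By \eqref{Wbounds}, the rescaled measures $\Lambda_i$ have total variation of polynomial growth, uniformly in $j$. So they converge weakly to
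\begin{equation}\label{twosigns}
\dv\big(4\langle\nabla V,p_i\rangle\nabla V\big)
=c\,\langle e,p_i\rangle\Big(\theta_+^2\,H^{k-1}|_{\partial D_+}-\theta_-^2\,H^{k-1}|_{\partial D_-}\Big),\qquad c>0.
\end{equation}
By the Gaussian bounds, applying the rescaled semigroup $P_{1/j^2}$ to these measures does not change the weak limit. Since (C5) fails, along a subsequence either the positive parts or the negative parts of the smoothed measures tend to $0$ on every ball. Hence the measure \eqref{twosigns} has one sign. The two hyperplanes are disjoint, so $\langle e,p_i\rangle=0$. \qed

\subsection{The weak local John condition}

We now prove Theorem \ref{main}(ii). Fix any pole $x\in\Omega$, and take $F$ from Lemma \ref{setF}. Let $\eps_0$ be a small allowable constant. Let $\B$ consist of the cubes $Q\in\dd_F$ such that
\begin{itemize}
\item $Q$ is not $\eps_0$-flat, or
\item some point of $E\cap\eps_0^{-1}B_Q$ has $d_F>\eps_0\ell(Q)$, or
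\item $Q$ has the largest length that occurs in $\dd_F$.
\end{itemize}
By part (i) and the argument given for (C2),
\begin{equation}\label{packB}
\sum_{Q\in\B}\sigma(Q)\lesssim\sigma(\Delta_0).
\end{equation}

Where no cube of $\B$ is nearby, one can move away from $E$ in an essentially unique way. Let $z\in\Omega$ and $h\ge\delta(z)$. Put $h_0=\delta(z)$, and let $h_1<\dots<h_n=h$ be the numbers of the form $2^{-i}h$ in $(h_0,h]$. An \emph{ascent from $z$ to height $h$} is a sequence $z=w_0,\dots,w_n$ with
\[
\delta(w_l)=h_l,\qquad d(w_{l-1},w_l)\le h_l-h_{l-1}+10^{-6}h_l.
\]
The geodesic from $w_{l-1}$ to $w_l$ has length at most $h_l$ and lies in $\Omega\cap\{\delta\ge h_l/3\}$. We identify an ascent with the union of these geodesics.

\begin{lemma}\label{ascent}
There is an allowable constant $A_1$ with the following property. Let $h\le r_0/A_1$. Call $z\in\Omega$ \emph{$h$-clear} if $d_F(z)\le h$ and $z\notin A_1B_Q$ for every $Q\in\B$ with $\ell(Q)\le A_1h$. Then every $h$-clear point has an ascent to height $h$. If $z,z'$ are $h$-clear and $d(z,z')\le\delta(z)/100$, any two such ascents from $z$ and $z'$ end within $h/4$ of each other.
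\end{lemma}

\begin{proof}
Let $y\in F$ be a point nearest to $z$. For $d_F(z)\le\rho\le h$, let $Q\ni y$ be a cube with $\rho\le\ell(Q)\le\rho/\varrho$. If $A_1$ is large, then $z\in A_1B_Q$, and so $Q\notin\B$. Taking $\rho=d_F(z)$, we find $\delta(z)\ge d_F(z)/2$. Otherwise a point of $E$ nearest to $z$ would have distance at least $d_F(z)/2$ from $F$.

So at every scale between $\delta(z)$ and $h$ we have a map $\iota$ as in Definition \ref{flat}, with error as small as we wish. To find $w_l$, move vertically in the model to slightly above height $h_l$, follow a geodesic from $w_{l-1}$ toward the corresponding point of $X$, and stop when $\delta=h_l$.

Conversely, the conditions on an ascent force $\iota(w_{l-1})$ and $\iota(w_l)$ to lie on the same side of $\{t=0\}$, with horizontal distance at most $h_l/100$. Two ascents from $z$ and $z'$ are therefore within $h_l/4$ of each other at their first common height $h_l$. If they are within $h_l/4$ at height $h_l$, then they are on the same side. At height $h_{l+1}=2h_l$ they are then within
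\[
h_l/4+h_{l+1}/50+O(\eps_0h_l)\le h_{l+1}/4.\qedhere
\]
\end{proof}

By \eqref{visit}, \eqref{density} and \eqref{packB}, for every $A\ge1$,
\[
\sum_{Q\in\B}\mathbb P_x(\text{the path visits }AB_Q)\le C(A).
\]
We combine this with \eqref{holder} and the strong Markov property. We can choose successively $A_2\gg A_1$, $A_3\gg A_0A_2$, $A_4\gg A_3$ and $\tau\ll1$, all allowable, so that outside an event of probability $\omega^x(F)/2$ the following hold for every $Q\in\B$.
\begin{enumerate}
\item[(P1)] After visiting $A_1B_Q$, the path stays in $A_2B_Q$.
\item[(P2)] After visiting $2A_3B_Q$, the path stays in $A_4B_Q$.
\item[(P3)] After reaching a point of $A_4B_Q$ where $\delta\le\tau\ell(Q)$, the path stays in a set of diameter at most $\ell(Q)/(10A_3)$.
\end{enumerate}

\smallskip\noindent\textbf{Claim.} \emph{If such a path ends at $y\in F$, then $y$ is joined to $x$ by a $\lambda$-carrot, with $\lambda$ allowable.}
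\smallskip

The claim finishes the proof. Indeed, the set of points of $F$ joined to $x$ by a $\lambda$-carrot is closed, and by the claim it has harmonic measure at least $\omega^x(F)/2\gtrsim1$. By Hypothesis \ref{hyp2}, its $\sigma$-measure is at least $c\sigma(\Delta_0)\approx\sigma(\Delta_x)$.

To prove the claim, put $s_i=2^{-i}d(x,y)$. Let $t_i$ be the first time at which $d(z_t,y)=s_i$, and let $p_i=z_{t_i}$. Say that $Q\in\B$ \emph{marks} the index $i$ if
\[
y\in\overline{A_2B_Q}\qquad\text{and}\qquad\ell(Q)/A_3\le s_i\le A_3\ell(Q).
\]
The largest cube of $\dd_F$ that contains $y$ marks $0$, and it marks every $i$ with $s_i>r_0/A_1$.

Let $i$ be marked by $Q$. By (P2), the path stays in $A_4B_Q\subset B(y,Cs_i)$ after time $t_i$. Let $t^*$ be the first time after $t_i$ at which $\delta(z_t)\le\tau\ell(Q)$. By (P3), the path stays within $s_i/10$ of $y$ after time $t^*$. So $t^*>t_{i+1}$, and on $[t_i,t^*]$ the path lies in
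\[
R_i=B(y,Cs_i)\cap\Omega\cap\{\delta\ge cs_i\}.
\]
In particular, $\delta(p_i)\gtrsim s_i$ for every marked $i$.

Let $b>i$ be the next marked index. If there is none, let $b>i$ be arbitrary. We show that $p_i$ is joined to $p_b$ by a curve in $R_i$ (with adjusted $c$ and $C$), possibly followed by a reversed ascent from $p_b$ to height $h=s_{i+1}$.

If $t_b\le t^*$, the path itself does this. Otherwise $b\ge i+2$, and the indices $i+1,\dots,b-1$ are unmarked. For $t\in[t^*,t_b]$ we have $s_b\le d(z_t,y)\le h$, and we assert that $z_t$ is $h$-clear. Suppose instead that $z_t\in A_1B_{Q'}$, with $Q'\in\B$ and $\ell(Q')\le A_1h$. By (P1), $y\in\overline{A_2B_{Q'}}$, and hence $s_b\le(A_1+A_2)\ell(Q')$. Therefore
\[
\ell(Q')/A_3\le s_{i+1}\qquad\text{and}\qquad A_3\ell(Q')\ge s_{b-1}.
\]
Then $Q'$ marks one of $i+1,\dots,b-1$, a contradiction.

Partition $[t^*,t_b]$ so finely that Lemma \ref{ascent} applies to consecutive points of the path. The endpoints of their ascents to height $h$ form a chain in $B(y,Ch)\cap\{\delta=h\}$ with steps at most $h/4$. So they can be joined inside $R_i$. The ascent from $z_{t^*}$ also lies in $R_i$. Following the path from $p_i$ to $z_{t^*}$, then this ascent, then the chain, and finally the reversed ascent from $p_b$, we obtain the required curve.

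By doubling, a curve in $R_i$ can be replaced by one with the same endpoints and length $O(s_i)$, on which $\delta\gtrsim s_i$. Along an ascent from $p_b$, the length traveled is at most a constant times the current value of $\delta$. Now concatenate the curves for the successive marked indices. Since $\delta(p_b)\gtrsim s_b$ for marked $b$, summing a geometric series gives the carrot inequality. If there are infinitely many marked indices, the concatenation is a carrot from $y$ to $x$. If there is a last one, let $b\to\infty$ and take a limit by the Arzel\`a--Ascoli theorem. This proves the claim. \qed

\subsection{Proof of Corollary \ref{cor}}

By Hypothesis \ref{hyp1}(b) and the volume bound, $\sigma\approx H^{N-1}|_E$, and $E$ is Ahlfors $(N-1)$-regular. Noncollapsed limits have dimension $N$ \cite{DG}. So for small $\eps$, an $\eps$-flat cube with $\ell(Q)\le\eps^2\diam E$ has a model of dimension $N$. The surface ball $E\cap\eps^{-1}B_Q$ is then $C\eps\ell(Q)$-close, in the Gromov--Hausdorff sense, to a ball in $\re^{N-1}$.

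Thus Theorem \ref{main}(i) says that, for every $\eps$, the balls of $E$ that are not $\eps$-close to Euclidean balls of dimension $N-1$, relative to their radius, form a Carleson family. Bate, Hyde and Schul \cite{BHS} proved that an Ahlfors regular metric space with this property has big pieces of Lipschitz images. This gives (i).

For (ii), recall that a half-space is not a noncollapsed limit of manifolds without boundary \cite[Theorem 6.2]{CC}. So for small $\eps$ the model of such a cube is $\re^N$. Let $y\in E$ and $r<\diam E$. By Theorem \ref{main}(i), a bounded number of generations below $r$ there is an $\eps$-flat cube $Q$ with $\ell=\ell(Q)\approx_\eps r$, $\ell\le\eps^2\diam E$ and $2B_Q\subset B(y,r)$.

Choose points $z^\pm$ with $\iota(z^\pm)$ within $\eps\ell$ of $(0,\pm\ell)$. The balls $B(z^\pm,\ell/2)$ miss $E$. If both lay in $\Omega$, a Harnack Chain would give a curve from $z^+$ to $z^-$ in $CB_Q\cap\{\delta\ge c\ell\}$, with $c$ and $C$ independent of $\eps$. Along it, $t\circ\iota$ would change sign, with jumps of size at most $2\eps\ell$, while $|t\circ\iota|\ge(c-\eps)\ell$. This is impossible for small $\eps$. So one of the two balls lies in $X\setminus\overline\Omega$. \qed

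\end{document}
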